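\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm2}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk2}{Remark}
\theoremstyle{definition}
\newtheorem*{defin2}{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\on}{\operatorname}

\begin{document}

\title[Tensor products of higher almost split sequences]{A short proof of the tensor product theorem for higher almost split sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasquali described the higher almost split sequences over a tensor product of two $l$-homogeneous algebras as cones of tensor products of chain maps. We give a short proof of this description. On each slice of the cluster tilting subcategory, the two chain maps either both induce quasi-isomorphisms or both induce maps with zero domain, and in either case the K\"unneth formula gives the result. The proof works over every perfect field, and it shows exactly when the resulting sequence is indecomposable.
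\end{abstract}

\maketitle

\section{Introduction and conventions}

Auslander-Reiten theory organises the modules over a finite-dimensional algebra by means of almost split sequences (see \cite{ASS06}). In Iyama's higher dimensional theory, a cluster tilting subcategory takes the place of the module category, and the sequences become longer (\cite{Iya07}, \cite{Iya11}). This note is about their behaviour under tensor products. We begin with the notions needed for the statement.

\begin{defin2}
Let $n\geq 1$. An algebra $A$ is \emph{$n$-representation finite} if $\on{gl.dim}A\leq n$ and it has an \emph{$n$-cluster tilting module}. This is a module $M$ such that, for every module $X$, each of the conditions
$$
\Ext^p_A(M,X)=0 \text{ for } 0<p<n, \qquad \Ext^p_A(X,M)=0 \text{ for } 0<p<n
$$
is equivalent to $X\in\add M$.
\end{defin2}

The category $\add M$ is obtained from the projectives by iterating the functor $\tau_n^-=\Ext^n_A(DA,-)$.

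\begin{thm2}
An $n$-representation finite algebra $A$ has a unique basic $n$-cluster tilting module $M_A$, and the following hold.
\begin{enumerate}
\item For each indecomposable projective $P$ there is $l_P\geq 1$ such that $\tau_n^{-(l_P-1)}P$ is indecomposable injective. The modules $\tau_n^{-j}P$ with $0\leq j<l_P$ list the indecomposable summands of $M_A$ without repetition.
\item The functor $\tau_n^-$ is fully faithful on the objects of $\add M_A$ that have no nonzero injective summand.
\end{enumerate}
\end{thm2}

\begin{proof}
This is due to Iyama \cite{Iya11}; see \cite[Proposition 0.2]{HI11}.
\end{proof}

The subcategory $\mathcal A_j=\add\tau_n^{-j}A$ is called \emph{slice $j$}. By (1), different slices have no nonzero object in common. Following \cite{HI11}, we call $A$ \emph{$l$-homogeneous} if $l_P=l$ for all $P$.

\begin{defin2}
For $A$ as above, an \emph{$n$-almost split sequence} is an exact sequence
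$$
C_\bullet=(0\to C_{n+1}\to C_n\to\cdots\to C_1\to C_0\to 0)
$$
in $\add M_A$ with three properties:
\begin{enumerate}
\item[(a)] all its maps are radical;
\item[(b)] for each $X\in\add M_A$ it induces an exact sequence
$$
0\to\Hom(X,C_{n+1})\to\cdots\to\Hom(X,C_1)\to\rad(X,C_0)\to 0;
$$
\item[(c)] its end terms $C_{n+1}$ and $C_0$ are indecomposable.
\end{enumerate}
\end{defin2}

\begin{thm2}
Let $A$ be $n$-representation finite. Each indecomposable nonprojective object of $\add M_A$ is the last term of an $n$-almost split sequence. In any $n$-almost split sequence we have $C_0\cong\tau_n^-C_{n+1}$.
\end{thm2}

\begin{proof}
This is \cite[Theorem 3.3.1]{Iya07}.
\end{proof}

Now let $k$ be perfect, let $A$ be $n$-representation finite, let $B$ be $m$-representation finite, and assume that both are $l$-homogeneous. Herschend and Iyama \cite[Corollary 1.5]{HI11} proved that $\Lambda=A\otimes B$ is then $(n+m)$-representation finite, with
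\begin{equation}\label{eq:HI}
\add M_\Lambda=\add\bigoplus_{j=0}^{l-1}T_j\otimes U_j,\qquad\text{where } T_j=\tau_n^{-j}A \text{ and } U_j=\tau_m^{-j}B.
\end{equation}
Pasquali \cite{Pas17} found how to build the $(n+m)$-almost split sequences over $\Lambda$ from those over the factors. His construction uses chain maps of the following kind.

\begin{defin2}
A chain map $\varphi:A^0_\bullet\to A^1_\bullet$ is \emph{sliced at $i$} if the terms of $A^0_\bullet$ lie in slice $i$ and the terms of $A^1_\bullet$ lie in slice $i+1$.
\end{defin2}

Every $n$-almost split sequence starting in slice $i$ is the cone of such a map \cite[Section 2.2]{Pas17}, although we shall not use this. Write $\otimes^T$ for the total tensor product of complexes, and $S(X)$ for the algebra $\End(X)/\rad\End(X)$. The theorem we prove is the following.

\begin{thm}\label{thm:main}
Let $k$, $A$, $B$ and $\Lambda$ be as above. Let $\varphi$ and $\psi$ be chain maps over $A$ and $B$, both sliced at $i$. Assume that $\Cone(\varphi)$ is an $n$-almost split sequence ending in $Z$, and that $\Cone(\psi)$ is an $m$-almost split sequence ending in $W$. Then $\Cone(\varphi\otimes^T\psi)$ is an exact sequence
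$$
0\to C_{n+m+1}\to\cdots\to C_1\to Z\otimes W\to 0
$$
in $\add M_\Lambda$ satisfying \textup{(a)} and \textup{(b)}. It is a direct sum of $(n+m)$-almost split sequences, one for each summand in a decomposition of $Z\otimes W$ into indecomposables. In particular, it is $(n+m)$-almost split if and only if $S(Z)\otimes S(W)$ is a division algebra, as is always the case when $k$ is algebraically closed.
\end{thm}

\begin{rmk2}
This is \cite[Theorem 1.1]{Pas17}, with two necessary adjustments. First, the statement there asks only that $\varphi$ and $\psi$ be radical maps of radical complexes whose cones are almost split and start in slice $i$. Its proof uses that the maps are sliced, and by Proposition \ref{prop:nec} the conclusion always fails if they are not. Second, the statement there includes property (c). This can fail over any perfect field that is not algebraically closed (Section \ref{sec:ex}). Thus Theorem \ref{thm:main} gives the conclusion of \cite[Theorem 1.1]{Pas17} in every case in which that conclusion is true.
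\end{rmk2}

The proof in \cite{Pas17} works with the complexes appearing in (b). Because of the term $\rad(X,C_0)$, these do not commute with tensor products. The main labour is to compute the cokernel of a comparison map in each degree and to split it into two exact complexes. The same computation is used for $n$-complete algebras in \cite[Theorem 4.11]{Pas19}. There are further versions due to S\"oderberg \cite{Sod21} and to Lu and Luo \cite{LL23}, whose proofs we have not compared with ours.

The closest argument we know is Hanihara's proof of an analogous statement for Segre products \cite[Proposition 3.2]{Han23}. He places the cone in a triangle by the octahedral axiom, and then finds the cohomology of the other two terms by examining the degrees in which it lives. Like him, we compute the homology of the whole cone and make use of a grading, here the one by slices. The idea of recording (b) as a statement about homology and applying the K\"unneth formula also occurs in \cite[Proposition 4.13]{Pas19}, for source sequences of injectives, where no cone is involved.

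Our simplification is to fix the slice first. Only two cases remain:
$$
\Hom(T_j,\varphi)\text{ and }\Hom(U_j,\psi)\quad
\begin{cases}
\text{are both quasi-isomorphisms} & \text{if } j\neq i+1,\\
\text{both have zero domain} & \text{if } j=i+1.
\end{cases}
$$
Each of these properties passes to the tensor product. So no comparison map, cokernel or auxiliary triangle is needed, and neither is the derived category.

Section \ref{sec:slices} contains three standard facts on slices and almost split sequences. Section \ref{sec:tensor} contains the proof of Theorem \ref{thm:main} and shows that slicing is necessary. Section \ref{sec:ex} illustrates the theorem and both adjustments on a quiver with three vertices. No result of \cite{Pas17} or of its successors is used in the proofs.

\medskip
\noindent\textbf{Conventions.}
The field $k$ is perfect, $\otimes$ means $\otimes_k$, and $D=\Hom_k(-,k)$. Algebras and modules are finite-dimensional, and modules are right modules. We write $\rad(X,Y)$ for the radical of the module category and put $S(X,Y)=\Hom(X,Y)/\rad(X,Y)$. This space is zero exactly when $X$ and $Y$ have no indecomposable summand in common. Differentials lower the degree, and the last term of an almost split sequence sits in degree $0$. The homology $H(V_\bullet)$ of a complex is regarded as a graded vector space, and an ungraded space is placed in degree $0$. The symbols $A$, $B$, $\Lambda$, $T_j$ and $U_j$ keep the meaning they have in \eqref{eq:HI}.

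\section{Slices and $n$-almost split sequences}\label{sec:slices}

The lemmas of this section are stated for $A$. They apply equally to $B$, and the last two, which do not use homogeneity, will also be applied to $\Lambda$.

\subsection{Preliminaries}

The following vanishing is known (\cite[Lemma 2.4]{Iya11}, \cite[Section 2.1]{Pas17}). We include a direct proof.

\begin{lemma}\label{lem:hom}
For every $j\geq 0$ we have $\Hom_A(T_{j+1},T_j)=0$.
\end{lemma}

\begin{proof}
We may assume $j\leq l-2$, since otherwise $T_{j+1}=0$. Then $T_0,\dots,T_j$ have no nonzero injective summand, so full faithfulness of $\tau_n^-$ reduces us to the case $j=0$. Take an injective resolution $0\to A\to I^0\to\cdots\to I^n\to 0$. It gives an exact sequence
$$
\Hom_A(DA,I^{n-1})\to\Hom_A(DA,I^n)\to\tau_n^-A\to 0.
$$
For injective $I$ we have $\Hom_A(\Hom_A(DA,I),A)\cong DI$, naturally in $I$. Therefore $\Hom_A(\tau_n^-A,A)$ is the kernel of $DI^n\to DI^{n-1}$. This is zero because $I^{n-1}\to I^n$ is onto.
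\end{proof}

\subsection{From sequences to homology}

\begin{lemma}\label{lem:crit}
Let $C_\bullet$ be a complex in $\add M_A$ with radical differentials, concentrated in degrees $0,\dots,n+1$, and let $X\in\add M_A$. The sequence in \textup{(b)} is exact for this $X$ if and only if
$$
H(\Hom(X,C_\bullet))\cong S(X,C_0)
$$
as graded vector spaces.
\end{lemma}

\begin{proof}
In positive degrees the two conditions say the same thing. The image of $\Hom(X,C_1)$ in $\Hom(X,C_0)$ is contained in $\rad(X,C_0)$, so it equals $\rad(X,C_0)$ exactly when the two have the same codimension.
\end{proof}

\begin{lemma}\label{lem:sum}
An exact sequence $0\to C_{n+1}\to\cdots\to C_0\to0$ in $\add M_A$ satisfying \textup{(a)} and \textup{(b)} is a direct sum of $n$-almost split sequences, one for each summand in a decomposition of $C_0$ into indecomposables. An $n$-almost split sequence is indecomposable as a complex.
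\end{lemma}

\begin{proof}
The functor $\Hom(M_A,-)$ is an equivalence from $\add M_A$ to the projective $\End(M_A)$-modules. Properties (a) and (b) say that it sends $C_\bullet$ to a minimal projective resolution of $S(M_A,C_0)$. Hence $C_0$ determines $C_\bullet$ up to isomorphism. Since $C_1\to C_0$ is radical and onto, no indecomposable summand of $C_0$ is projective. The direct sum of the $n$-almost split sequences ending in these summands satisfies (a) and (b), so it is isomorphic to $C_\bullet$. Finally, if $C_0$ is indecomposable then $S(M_A,C_0)$ is simple, and its minimal projective resolution is an indecomposable complex.
\end{proof}

\section{Cones of tensor products}\label{sec:tensor}

\subsection{Construction}

The cone of a chain map $f:V_\bullet\to V'_\bullet$ has terms $V_{p-1}\oplus V'_p$ and differential
$\left[\begin{smallmatrix}-d&0\\ f&d\end{smallmatrix}\right]$.
It is exact if and only if $f$ is a quasi-isomorphism, and it equals $V'_\bullet$ if $V_\bullet=0$. Additive functors commute with cones.

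The complex $V_\bullet\otimes^TV'_\bullet$ has $\bigoplus_{p+q=r}V_p\otimes V'_q$ in degree $r$, and its differential on $V_p\otimes V'_q$ is $d\otimes1+(-1)^p\,1\otimes d$. A tensor product of chain maps $f\otimes^Tg$ has components $f_p\otimes g_q$. The K\"unneth formula \cite[VI.3]{CE56} is the natural isomorphism of graded vector spaces
$$
H(V_\bullet\otimes^TV'_\bullet)\cong H(V_\bullet)\otimes H(V'_\bullet).
$$
By naturality, a tensor product of quasi-isomorphisms is a quasi-isomorphism.

\subsection{Preparation}

The next lemma is classical, and it is needed in \cite[Section 3.2]{Pas17} as well. We recall the usual argument.

\begin{lemma}\label{lem:rad}
For $A$-modules $X,X'$ and $B$-modules $Y,Y'$, the natural map
$$
\Hom_A(X,X')\otimes\Hom_B(Y,Y')\to\Hom_\Lambda(X\otimes Y,X'\otimes Y')
$$
is bijective, and it maps $\rad\otimes\Hom+\Hom\otimes\rad$ onto the radical. Hence it induces an isomorphism
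$$
S(X,X')\otimes S(Y,Y')\cong S(X\otimes Y,X'\otimes Y').
$$
\end{lemma}

\begin{proof}
Bijectivity is clear for free $X$ and $Y$. It follows in general by taking free presentations, as both sides are left exact in $X$ and in $Y$. Put $R=\End(X\oplus X')$ and $R'=\End(Y\oplus Y')$, so that $R\otimes R'=\End((X\oplus X')\otimes(Y\oplus Y'))$. The ideal $\rad R\otimes R'+R\otimes\rad R'$ is nilpotent, with quotient $(R/\rad R)\otimes(R'/\rad R')$. Over a perfect field a tensor product of semisimple algebras is semisimple \cite[Chapter 10]{Pie82}, so this ideal is $\rad(R\otimes R')$. Now multiply on the right and on the left by the projections onto $X\otimes Y$ and $X'\otimes Y'$.
\end{proof}

\subsection{Proof of main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $\varphi:A^0_\bullet\to A^1_\bullet$, $\psi:B^0_\bullet\to B^1_\bullet$ and $C_\bullet=\Cone(\varphi\otimes^T\psi)$. The end terms of $\Cone(\varphi)$ lie in consecutive slices, necessarily $i$ and $i+1$. Hence $A^0_\bullet$ and $A^1_\bullet$ are concentrated in degrees $0,\dots,n$, and $A^1_0=Z$. The analogous statements hold for $\psi$. So $C_\bullet$ is concentrated in degrees $0,\dots,n+m+1$, we have $C_0=Z\otimes W$, and all terms lie in $\add M_\Lambda$ by \eqref{eq:HI}. Each nonzero matrix entry of the differential of $C_\bullet$ is a tensor product in which at least one factor is, up to sign, an entry of the differential of $\Cone(\varphi)$ or $\Cone(\psi)$. Thus (a) holds by Lemma \ref{lem:rad}.

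Fix $j$, and consider the maps of complexes of vector spaces
$$
f=\Hom(T_j,\varphi),\qquad g=\Hom(U_j,\psi).
$$
Lemmas \ref{lem:crit} and \ref{lem:rad} give
\begin{gather*}
H(\Cone f)\cong S(T_j,Z),\qquad H(\Cone g)\cong S(U_j,W),\\
\Hom(T_j\otimes U_j,C_\bullet)\cong\Cone(f\otimes^Tg).
\end{gather*}
We claim that
\begin{equation}\label{eq:key}
H(\Cone(f\otimes^Tg))\cong H(\Cone f)\otimes H(\Cone g).
\end{equation}

If $j\neq i+1$, then $S(T_j,Z)=0=S(U_j,W)$, since $Z$ and $W$ lie in slice $i+1$. So $f$ and $g$ are quasi-isomorphisms, hence so is $f\otimes^Tg$, and both sides of \eqref{eq:key} vanish.

If $j=i+1$, then $f$ and $g$ have zero domain by Lemma \ref{lem:hom}. So $\Cone(f\otimes^Tg)=\Cone f\otimes^T\Cone g$, and \eqref{eq:key} is the K\"unneth formula.

This proves the claim, and therefore
$$
H(\Hom(T_j\otimes U_j,C_\bullet))\cong S(T_j,Z)\otimes S(U_j,W)\cong S(T_j\otimes U_j,C_0).
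$$
By Lemma \ref{lem:crit}, the sequence in (b) is exact for each $T_j\otimes U_j$, and hence on all of $\add M_\Lambda$. Moreover, the first case with $j=0$ says that $C_\bullet\cong\Hom(\Lambda,C_\bullet)$ is exact.

The decomposition of $C_\bullet$ now follows from Lemma \ref{lem:sum}. It has a single summand if and only if $Z\otimes W$ is indecomposable, that is, if and only if $S(Z\otimes W)\cong S(Z)\otimes S(W)$ is a division algebra. If $k$ is algebraically closed, then $S(Z)=S(W)=k$.
\end{proof}

\subsection{Necessity of slicing}

The following is not part of the proof above. It shows that nothing is lost by assuming that the maps are sliced.

\begin{prop}\label{prop:nec}
Let $\varphi:A^0_\bullet\to A^1_\bullet$ and $\psi:B^0_\bullet\to B^1_\bullet$ be any chain maps whose cones are $n$- and $m$-almost split sequences starting in slice $i$. If $\Cone(\varphi\otimes^T\psi)$ is nonzero and has its terms in $\add M_\Lambda$, then $\varphi$ and $\psi$ are sliced at $i$.
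\end{prop}

\begin{proof}
Suppose that $X\in\add M_A$ and $Y\in\add M_B$ are indecomposable and that $X\otimes Y\in\add M_\Lambda$. By \eqref{eq:HI} and Lemma \ref{lem:rad}, there is $j$ with $S(T_j,X)\otimes S(U_j,Y)\neq0$, so both $X$ and $Y$ lie in slice $j$. Every $A^e_p\otimes B^e_q$ with $e\in\{0,1\}$ is a summand of a term of $\Cone(\varphi\otimes^T\psi)$. It follows that if $A^e_\bullet$ and $B^e_\bullet$ are both nonzero, there is an index $s_e$ such that all terms of both lie in slice $s_e$.

The terms of $\Cone(\varphi)$ meet the slices $i$ and $i+1$. If $A^e_\bullet=0$, then $A^{1-e}_\bullet$ meets two slices. This forces $B^{1-e}_\bullet=0$ and so $\Cone(\varphi\otimes^T\psi)=0$, a contradiction. By symmetry all four complexes are nonzero, and $\{s_0,s_1\}=\{i,i+1\}$. If $s_0=i+1$, then $\varphi=0$ by Lemma \ref{lem:hom}, so $\Cone(\varphi)$ is decomposable, contrary to Lemma \ref{lem:sum}. Hence $s_0=i$ and $s_1=i+1$.
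\end{proof}

\section{Examples}\label{sec:ex}

Let $K$ be a finite field extension of $k$, and let $Q$ be the quiver $1\to2\leftarrow3$. Take $A=B=KQ$, regarded as a $k$-algebra. It has six indecomposable modules, each with endomorphism algebra $K$. Their dimension vectors over $K$ are
$$
\begin{matrix}
P_1:(110)&P_2:(010)&P_3:(011)\\
I_1:(100)&I_2:(111)&I_3:(001).
\end{matrix}
$$
We have $\tau_1^-P_a\cong I_{4-a}$, so $A$ is $1$-representation finite and $2$-homogeneous, with slices $\add A$ and $\add DA$. Consider the almost split sequence
$$
E_\bullet=(0\to P_1\xrightarrow{u}I_2\xrightarrow{v}I_3\to0).
$$
Let $A^0_\bullet$ be $P_1$ in degree $1$, and let $A^1_\bullet$ be $I_2\xrightarrow{v}I_3$ in degrees $1$ and $0$. Then $u$ defines a chain map $\varphi:A^0_\bullet\to A^1_\bullet$, sliced at $0$, with cone $E_\bullet$. The complex $\Cone(\varphi\otimes^T\varphi)$ is
$$
0\to P_1\otimes P_1\xrightarrow{u\otimes u}I_2\otimes I_2
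\xrightarrow{\left[\begin{smallmatrix}v\otimes1\\-1\otimes v\end{smallmatrix}\right]}
\begin{matrix}I_3\otimes I_2\\ \oplus\\ I_2\otimes I_3\end{matrix}
\xrightarrow{\left[\begin{smallmatrix}1\otimes v&v\otimes1\end{smallmatrix}\right]}
I_3\otimes I_3\to0.
$$

For $K=k$, this is a $2$-almost split sequence by Theorem \ref{thm:main}.

For $K\neq k$, the algebra $\End(I_3\otimes I_3)\cong K\otimes K$ is semisimple but is not a field, because the multiplication $K\otimes K\to K$ has nonzero kernel. So the last term is decomposable and (c) fails. For instance, if $k=\mathbb R$ and $K=\mathbb C$, then $K\otimes K\cong\mathbb C\times\mathbb C$, and the complex is a direct sum of two $2$-almost split sequences.

Finally, $E_\bullet$ is also the cone of $\varphi':0\to E_\bullet$. This is a radical map of radical complexes, but it is not sliced. The complex $\Cone(\varphi'\otimes^T\varphi')=E_\bullet\otimes^TE_\bullet$ has five nonzero terms, so it is not $2$-almost split, even when $K=k$ is algebraically closed.

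\end{document}
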